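\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\N}{\mathbb N}
\newcommand{\n}{{\mathbf n}}
\newcommand{\cA}{\mathcal A}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tn}[1]{|||#1|||}

\begin{document}

\title[$k$-$\beta$ and $k$-NUC under renorming]
{The properties $k$-$\beta$ and $k$-NUC are all distinct under renorming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every $(k-1)$-$\beta$ Banach space is $k$-nearly uniformly convex ($k$-NUC), and every $k$-NUC space is $k$-$\beta$. Kutzarova and Leung showed that for $k=2$ neither implication can be reversed by renorming, and asked about $k\geq3$. We answer both questions in the negative. For every $k\geq2$, there is a $k$-$\beta$ space with no infinite dimensional subspace isomorphic to a $k$-NUC space, and there is a $k$-NUC space with no infinite dimensional subspace isomorphic to a $(k-1)$-$\beta$ space. These spaces have unconditional bases. We also prove that a separable Banach space has an equivalent $k$-NUC norm if and only if it has an equivalent NUC norm and an equivalent norm with Partington's property $(\mathrm A_k)$. A similar criterion holds for $k$-$\beta$.
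\end{abstract}

\maketitle

Nearly uniform convexity goes back to R.\ Huff \cite{H}. Call a sequence $(x_n)$ $\ep$-separated if $\|x_m-x_n\|\geq\ep$ whenever $m\neq n$. A Banach space is nearly uniformly convex (NUC) if to each $\ep>0$ there corresponds $\delta>0$ such that every $\ep$-separated sequence in the unit ball has a convex combination of norm at most $1-\delta$. Huff proved that this amounts to reflexivity together with the uniform Kadec-Klee property (UKK), which asks instead that the weak limit of such a sequence, when it exists, have norm at most $1-\delta$. By the work of H.\ Knaust, E.\ Odell and Th.\ Schlumprecht \cite{KOS}, a separable space has an equivalent NUC norm exactly when it is reflexive and its dual has Szlenk index at most $\omega$.

D.\ Kutzarova \cite{K} obtained stronger properties by fixing the number of terms in the convex combination. A normed space is $k$-NUC $(k\geq2)$, respectively $k$-$\beta$ $(k\geq1)$, if to each $\ep>0$ there corresponds $\delta\in(0,1)$ with the following property. Whenever a vector $x$ and an $\ep$-separated sequence $(x_n)$ lie in the unit ball, one can find $n_1<\dots<n_k$ with
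\[
\Big\|\sum_{j=1}^kx_{n_j}\Big\|\leq k(1-\delta),\quad\text{respectively}\quad
\Big\|x+\sum_{j=1}^kx_{n_j}\Big\|\leq(k+1)(1-\delta).
\]
Property $1$-$\beta$ coincides with the property $(\beta)$ of S.\ Rolewicz \cite{R}, see \cite{K}, and
\[
1\text{-}\beta\ \Rightarrow\ 2\text{-NUC}\ \Rightarrow\ 2\text{-}\beta\ \Rightarrow\ 3\text{-NUC}\ \Rightarrow\ 3\text{-}\beta\ \Rightarrow\ \cdots\ \Rightarrow\ \text{NUC}.
\]
The spaces with an equivalent $(\beta)$ norm are those which, together with their duals, have equivalent NUC norms \cite{K1,DKLR}. F.\ Baudier and G.\ Lancien \cite{BL} showed that the $(\beta)$ condition for a single $\ep<1$ already yields such a norm. As for the rest of the chain, Kutzarova and D.\ H.\ Leung \cite{KL} used a space of W.\ Schachermayer \cite{Sch}, and a modification of it, to prove that the first two implications cannot be reversed by renorming. They asked whether, for $k\geq3$, every $k$-NUC space has an equivalent $(k-1)$-$\beta$ norm, and whether every $k$-$\beta$ space has an equivalent $k$-NUC norm.

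We show that both answers are negative for every $k$. Explicit examples are given in Theorem \ref{explicit}. Theorem \ref{char} then characterizes the separable spaces that admit a $k$-NUC or a $k$-$\beta$ norm. With its help we construct, in Theorem \ref{hered}, examples in which the renorming fails on every infinite dimensional subspace. This goes beyond \cite{KL} even for $k=2$.

The norms in the explicit examples have the form used by A.\ Baernstein \cite{B}, by Schachermayer, and in \cite{KL}. From \cite{KL} we also take the idea of transferring a norming set from several terms of a sequence to a single term, and the repeated averaging which rules out a renorming. The new ingredient is the family of admissible sets. The last construction uses an implicit norm of the kind introduced by Schlumprecht \cite{S} and developed in \cite{OS1,AOST}. Separations of other asymptotic properties in all subspaces are due to S.\ Argyros and P.\ Motakis \cite{AM}.

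Throughout, scalars are real, $k\geq2$ is fixed, and $\kappa=(k-1)/k$. Let $\N_0=\N\cup\{0\}$, let $\Gamma_L=\N_0^L$ be the set of words of length $L$ in the alphabet $\N_0$, and let $\Gamma=\bigcup_{L\geq0}\Gamma_L$. We write $|\gamma|$ for the length of a word and denote concatenation by juxtaposition. A set $S\subseteq\Gamma_L$ is \emph{thin} if, for every word $u$, there are at most $k-1$ letters $c\neq0$ such that $uc$ is an initial segment of a member of $S$. No restriction is placed on the letter $0$. A thin set has at most $k^L$ elements. If $\gamma=(\gamma_1,\dots,\gamma_m)$ and $m\geq L$, put
\[ \pi_L\gamma=(\gamma_L,\gamma_{L-1},\dots,\gamma_1). \]
Thus $\pi_L$ reads a word backwards from position $L$. A set $A\subseteq\Gamma$ is \emph{$L$-admissible} if its members have length at least $L$, the map $\pi_L$ is one-to-one on $A$, and $\pi_L(A)$ is thin. It is \emph{admissible} if it is $L$-admissible for some $L$. Subsets of $L$-admissible sets are $L$-admissible, and singletons are $0$-admissible.

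Order $\Gamma$ by fixing an enumeration of it. We write $A<B$ if every member of $A$ precedes every member of $B$, and $x<y$ if $\supp x<\supp y$. An \emph{admissible sequence} is a finite sequence $\cA=(A_1<\dots<A_m)$ of nonempty admissible sets. For $x$ in the space $c_{00}(\Gamma)$ of finitely supported functions, let $\cA(x)=(\sum_{\gamma\in A_i}|x(\gamma)|)_{i=1}^m$ and
\[
\|x\|_X=\sup_{\cA}\|\cA(x)\|_2,\qquad
\|x\|_Y=\Big(\sum_{L=0}^\infty\|x\chi_{\Gamma_L}\|_X^2\Big)^{1/2},
\]
where $\|\cdot\|_2$ is the $\ell^2$-norm. Let $X$ and $Y$ be the corresponding completions. In both spaces the unit vectors $(e_\gamma)$ form a normalized $1$-unconditional basis, and $\|x+y\|^2\geq\|x\|^2+\|y\|^2$ when $x<y$. In particular, the basis is boundedly complete.

It is convenient to take all limits $\lim_n$ along a fixed free ultrafilter on $\N$. For $\n=(n_1,\dots,n_k)$ we write
\[ \lim_\n=\lim_{n_1}\cdots\lim_{n_k},\qquad \bar x_\n=\frac1k(x_{n_1}+\dots+x_{n_k}). \]
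The iterated limit is the limit along an ultrafilter on $\N^k$, to which the expressions ``almost all $\n$'' and $o(1)$ refer. Almost all $\n$ are increasing. A statement that holds for almost all $\n$ holds for all increasing $k$-tuples from some infinite set. The same conventions apply to tuples of other lengths. A sequence $(y_n)$ of finitely supported vectors is \emph{escaping} if each coordinate lies in only finitely many of the supports. In that case $y_{n_1}<\dots<y_{n_k}$ for almost all $\n$.

We first show that $X$ is $k$-$\beta$ and $Y$ is $k$-NUC. Both facts rest on the next lemma. For an $L$-admissible set $F$, possibly empty, define the seminorm
\[
|y|_{F,L}=\max\Big\{\sum_{\gamma\in B}|y(\gamma)| : B\cap F=\emptyset,\ F\cup B\text{ is $L$-admissible}\Big\}.
\]

\begin{lem}\label{exchange}
If $(y_n)$ is a bounded escaping sequence in $X$, then
\[ \lim_\n|\bar y_\n|_{F,L}\leq\kappa\lim_n|y_n|_{F,L}. \]
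\end{lem}

\begin{proof}
Words shorter than $L$ play no role. Also, $|y|_{F,L}\leq k^L\|y\|_\infty$ and $(y_n)$ is bounded in $\ell^2(\Gamma)$. Discarding small coordinates, we may therefore assume that the supports of the $y_n$ have bounded cardinality and consist of words of length at least $L$.

Let $T_n$ consist of the empty word and all initial segments of the words $\pi_L\gamma$, $\gamma\in F\cup\supp y_n$. Let $U$ be the set of words that lie in $T_n$ for almost all $n$. Then $U$ is finite, is closed under initial segments, and contains $\pi_L(F)$. For almost all $\n$, the sets $T_{n_j}\setminus U$, $1\leq j\leq k$, are pairwise disjoint and contain no word $u0$ with $u\in U$.

For $u\in U$, call a set $G$ a \emph{piece at $u$} if it is $L$-admissible and one of the following holds:
\begin{itemize}
\item $|u|=L$ and $\pi_L(G)\subseteq\{u\}$;
\item $|u|<L$ and all members of $\pi_L(G)$ extend a single word $uc\notin U$.
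\end{itemize}
Let $s_u(n)$ be the maximum of $\sum_{\gamma\in G}|y_n(\gamma)|$ over all pieces $G$ at $u$, and let $s_u=\lim_ns_u(n)$.

Take $\n$ as above, such that $F$ and the supports of the $y_{n_j}$ are pairwise disjoint. Let $B$ be a subset of the union of these supports for which $F\cup B$ is $L$-admissible. Let $B_u$ be the set of $\gamma\in B$ such that $u$ is the longest initial segment of $\pi_L\gamma$ in $U$, and put $U_B=\{u\in U:B_u\neq\emptyset\}$. If $|u|=L$, then $B_u$ has at most one element. If $|u|<L$, divide $B_u$ according to the letter $c$ that follows $u$ in $\pi_L\gamma$. These letters are nonzero, so there are at most $k-1$ of them. Each word $uc$ belongs to just one $T_{n_j}$. In both cases, $B_u$ is the union of at most $k-1$ pieces at $u$, each contained in the support of a single $y_{n_j}$. Hence, uniformly in $B$,
\begin{equation}\label{upper}
\sum_{\gamma\in B}|\bar y_\n(\gamma)|\leq\kappa\sum_{u\in U_B}s_u+o(1).
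\end{equation}

Now keep $B$ fixed and take any $n$ with $F\cap\supp y_n=\emptyset$. For each $u\in U_B$ choose a piece $G_u\subseteq\supp y_n$ at $u$ that attains $s_u(n)$. Let $G$ be their union. We check that $F\cup G$ is $L$-admissible.

The sets $\pi_L(G_u)$ are pairwise disjoint. They miss $\pi_L(F)$, because $\pi_L(G_u)\cap U=\emptyset$ if $|u|<L$ and $\pi_L(G_u)\subseteq\pi_L(B)$ if $|u|=L$. So $\pi_L$ is one-to-one on $F\cup G$. To prove thinness, compare the new tree, formed by the initial segments of $\pi_L(F\cup G)$, with the old tree, formed by those of $\pi_L(F\cup B)$. All words through a node $v\notin U$ of the new tree come from a single $G_u$, so the required bound holds at $v$. Let $v\in U$. Those of its immediate successors in the new tree that lie in $U$ also belong to the old tree. It has at most one further immediate successor, and only if $v\in U_B$. In that case it has a successor $vc\notin U$ with $c\neq0$ in the old tree. Thus the bound holds at $v$ as well.

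It follows that $\sum_{u\in U_B}s_u\leq\lim_n|y_n|_{F,L}$. Together with (\ref{upper}), this proves the lemma.
\end{proof}

An $\ep$-separated sequence in the unit ball of $X$ or $Y$ has a subsequence $(x_n)$ converging pointwise to some $z$, which lies in the space by bounded completeness. The vectors $y_n=x_n-z$ satisfy $\lim_n\|y_n\|\geq\ep/2$. After an arbitrarily small perturbation, $z$ is finitely supported and $(y_n)$ is escaping. In the next three proofs it is therefore enough to consider
\begin{equation}\label{setting}
x_n=z+y_n,\qquad z\in c_{00}(\Gamma),\qquad (y_n)\text{ bounded and escaping}.
\end{equation}
We put $a=\lim_n\|x_n\|$ and $b=\lim_n\|y_n\|$. Note that $\|z\|^2\leq a^2-b^2$.

\begin{lem}\label{root}
Assume {\rm(\ref{setting})} in $X$, and let $I\supseteq\supp z$ be a finite initial segment of $\Gamma$. For each $\n$, let $\cA_\n$ be an admissible sequence all of whose sets meet $I$. Then $\lim_\n\|\cA_\n(\bar x_\n)\|_2^2\leq a^2-b^2/k$.
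\end{lem}

\begin{proof}
We may assume that $\cA_\n$ is nonempty. All its sets except the last one, $A$, are contained in $I$. Let $F=A\cap I$ and choose $L$ so that $A$ is $L$-admissible. Then $L$ is at most the greatest length of a word in $I$. There are finitely many possibilities for $L$, $F$ and the earlier sets, so they are the same for almost all $\n$.

Let $\alpha=\cA_\n(z)$, let $e$ be the unit vector in the last coordinate, and let $d=\lim_n|y_n|_{F,L}$. Replacing $A$ by $F\cup B$ for suitable $B\subseteq\supp y_n$ shows that $\|\alpha+de\|_2\leq a$. By Lemma \ref{exchange} and convexity,
\begin{align*}
\lim_\n\|\cA_\n(\bar x_\n)\|_2^2&\leq\|\alpha+\kappa de\|_2^2
\leq\kappa\|\alpha+de\|_2^2+\frac1k\|\alpha\|_2^2\\
&\leq\kappa a^2+\frac{a^2-b^2}k=a^2-\frac{b^2}k.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{Xpos}
The space $X$ is $k$-$\beta$.
\end{prop}

\begin{proof}
Assume (\ref{setting}) with $a\leq1$, and let $x\in c_{00}(\Gamma)$, $\|x\|_X\leq1$. Take a finite initial segment $I$ containing the supports of $x$ and $z$. Let $\cA$ be an admissible sequence at which the norm of $x+k\bar x_\n$ is attained, and let $\cA'$ consist of those of its sets that meet $I$. The other sets miss $\supp x$, so
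\[
\|x+k\bar x_\n\|_X^2\leq\|\cA(x)+k\cA(\bar x_\n)\|_2^2\leq1+k^2+2k\|\cA'(\bar x_\n)\|_2+o(1).
\]
By Lemma \ref{root}, $\lim_\n\|\cA'(\bar x_\n)\|_2\leq1-b^2/(2k)$. Hence
\[ \lim_\n\|x+x_{n_1}+\dots+x_{n_k}\|_X^2\leq(k+1)^2-b^2. \]
Since $b\geq\ep/2$ for an $\ep$-separated sequence, the proposition follows.
\end{proof}

\begin{prop}\label{Ypos}
The space $Y$ is $k$-NUC.
\end{prop}

\begin{proof}
Assume (\ref{setting}) in $Y$. It suffices to show that
\begin{equation}\label{Yineq}
\lim_\n\|\bar x_\n\|_Y^2\leq a^2-\frac{b^2}{2k^2}.
\end{equation}
Suppose first that all the vectors are supported in one $\Gamma_L$, where the norms of $X$ and $Y$ agree. We omit terms which are $o(1)$. Fix $I$ as in Lemma \ref{root}, and let the norm of $\bar x_\n$ be attained at $\cA$. Split $\cA$ into the part $\cA'$ whose sets meet $I$ and the remaining part $\cA''$. Put $P=\|\cA'(\bar x_\n)\|_2$, so that $P^2\leq a^2-b^2/k$.

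If no set in $\cA''$ meets the supports of all of $y_{n_1},\dots,y_{n_k}$, the Cauchy-Schwarz inequality gives
\begin{align*}
\|\cA''(\bar x_\n)\|_2^2&\leq\frac\kappa k\sum_{j=1}^k\|\cA''(x_{n_j})\|_2^2\\
&\leq\frac\kappa k\sum_{j=1}^k\big(a^2-\|\cA'(x_{n_j})\|_2^2\big)\leq\kappa(a^2-P^2).
\end{align*}
Thus $\|\bar x_\n\|^2\leq\kappa a^2+P^2/k\leq a^2-b^2/k^2$.

Otherwise, some set $A$ in $\cA''$ meets all $k$ supports. Let $s_j=\sum_{\gamma\in A}|y_{n_j}(\gamma)|$ and let $s$ be the mean of $s_1,\dots,s_k$. The set $A$ is $L'$-admissible for one of the finitely many $L'\leq L$. So Lemma \ref{exchange}, with $F=\emptyset$, gives $s\leq\kappa b$. On the sets before $A$, the vector $\bar x_\n$ agrees with $\kappa z+x_{n_1}/k$. On the sets after $A$ it agrees with $y_{n_k}/k$. Therefore
\begin{align*}
\|\bar x_\n\|^2&\leq\kappa\|z\|^2+\frac{a^2-s_1^2}k+s^2+\frac{b^2-s_k^2}{k^2}\\
&\leq a^2-\kappa b^2+\frac{b^2}{k^2}+s^2-\frac{s_1^2+s_k^2}{k^2}.
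\end{align*}
For $k\geq3$ this is at most $a^2-(k-2)b^2/k^2$. For $k=2$ we have $s_1^2+s_2^2\geq2s^2$, and it is at most $a^2-b^2/4+s^2/2\leq a^2-b^2/8$. This proves (\ref{Yineq}) on each $\Gamma_L$.

In general, let $a_L$ and $b_L$ be the values of $a$ and $b$ for the restrictions to $\Gamma_L$. Then $\sum_Lb_L^2\leq b^2$. Take $L_0$ so large that $z$ vanishes on $\Gamma_L$ for $L>L_0$. Let $\sigma_n=(\|y_n\chi_{\Gamma_L}\|_X)_{L>L_0}$ and $\tau=\lim_n\|\sigma_n\|_2$. The weak limit of $\sigma_n$ in $\ell^2$ is $(b_L)_{L>L_0}$. Expanding $\|\bar\sigma_\n\|_2^2$, we obtain
\[
\lim_\n\|\bar x_\n\|_Y^2\leq\sum_{L\leq L_0}\Big(a_L^2-\frac{b_L^2}{2k^2}\Big)+\frac{\tau^2}k+\kappa\sum_{L>L_0}b_L^2.
\]
Since $a^2=\sum_{L\leq L_0}a_L^2+\tau^2$ and $b^2=\sum_{L\leq L_0}b_L^2+\tau^2$, the right side is at most $a^2-b^2/(2k^2)+\sum_{L>L_0}b_L^2$. Letting $L_0\to\infty$ gives (\ref{Yineq}).
\end{proof}

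\noindent{\bf Remark.} In both propositions one may take $\delta=\ep^2/(18k^2)$. The order $\ep^2$ is the best possible for these norms, since the words consisting only of zeros span an isometric copy of $\ell^2$.\\

We turn to the obstructions to renorming. Say that a norm $\tn{\cdot}$ on $c_{00}(\Gamma)$ \emph{dominates $X$} if $\tn{e_\gamma}\leq1$ for all $\gamma$ and $\tn{\cdot}\geq\ep\|\cdot\|_X$ for some $\ep>0$. Norms dominating $Y$ are defined in the same way. Every equivalent norm has a multiple of this kind. The additional generality will be needed in Theorem \ref{hered}.

\begin{prop}\label{Xneg}
No norm dominating $X$ is $k$-NUC.
\end{prop}

\begin{proof}
Suppose that $\tn{\cdot}$ is such a norm, with constant $\ep$. Let $\delta$ correspond to $\ep$ in the definition of $k$-NUC, and put $R=k(1-\delta)$. Call $A\subseteq\Gamma$ \emph{$m$-good} if $|A|=k^m$ and $\tn{\chi_A}\leq R^m$. An admissible $m$-good set satisfies $\ep k^m\leq\tn{\chi_A}\leq R^m$, so no such set exists when $m$ is large. The following claim therefore gives a contradiction.

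A \emph{pattern beyond $L$} is a function $\sigma:\{L+1,\dots,L'\}\to\N_0$, where $L'>L$. A set \emph{fits} $\sigma$ if each of its members $\gamma$ has length at least $L'$ and satisfies $\gamma_i=\sigma(i)$ for $L<i\leq L'$.\\

\noindent\underline{Claim}. For every $m\geq0$ there exists $L$ such that, for every pattern $\sigma$ beyond $L$, some $L$-admissible $m$-good set fits $\sigma$.\\

For $m=0$, take $L=0$ and use singletons. Suppose that the claim holds for $m$, with the number $L$, but fails for $m+1$. Starting with $L_1=L+1$, we can then choose integers $L_1<L_2<\cdots$ and patterns $\sigma_r$ defined on $\{i:L_r<i<L_{r+1}\}$ so that
\begin{equation}\label{bad}
\text{no $L_r$-admissible $(m+1)$-good set fits $\sigma_r$.}
\end{equation}
For $s\geq1$, define a pattern $\tau_s$ on $\{i:L<i<L_{s+1}\}$ by requiring that it extend $\sigma_1,\dots,\sigma_s$ and that
\[ \tau_s(L_r)=s\quad(1\leq r<s),\qquad\tau_s(L_s)=0. \]
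Choose an $L$-admissible $m$-good set $A_s$ that fits $\tau_s$. If $r<s$, the members of $A_r$ and $A_s$ differ at position $L_r$, so these sets are disjoint. The vectors $x_s=R^{-m}\chi_{A_s}$ satisfy $\tn{x_s}\leq1$ and
\[ \tn{x_r-x_s}\geq\ep\|x_r\|_X=\ep(k/R)^m\geq\ep\qquad(r\neq s). \]
By the choice of $\delta$, there are $s_1<\dots<s_k$ such that $A=A_{s_1}\cup\dots\cup A_{s_k}$ is $(m+1)$-good.

Let $r=s_1$. Then $A$ fits $\sigma_r$. For $\gamma\in A_{s_j}$ we have $\pi_{L_r}\gamma=v_j\,\pi_L\gamma$, where the word $v_j$ depends only on $j$. The first letters of $v_1,\dots,v_k$ are $0,s_2,\dots,s_k$. They are distinct, and only $k-1$ of them are nonzero. Since each $A_{s_j}$ is $L$-admissible, it follows that $A$ is $L_r$-admissible. This contradicts (\ref{bad}) and proves the claim.
\end{proof}

\begin{prop}\label{Yneg}
No norm dominating $Y$ is $(k-1)$-$\beta$.
\end{prop}

\begin{proof}
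Suppose that $\tn{\cdot}$ is such a norm, with constant $\ep$. Take $\delta$ from the definition of $(k-1)$-$\beta$, and define $R$ and $m$-good sets as before. Fix $L$. We show by induction on $m\leq L$ that, for every $v\in\Gamma_{L-m}$, there is an $m$-admissible $m$-good subset of $\Gamma_L$ whose members all end in $v$.

For $m=0$, take $\{v\}$. Assume the assertion for some $m<L$, and let $v\in\Gamma_{L-m-1}$. Applying it to the words $cv$, we obtain disjoint sets $A_c$, $c\in\N_0$. The vectors $x_c=R^{-m}\chi_{A_c}$ lie in the unit ball of $\tn{\cdot}$ and are $\ep$-separated. Apply property $(k-1)$-$\beta$ to $x_0$ and $(x_c)_{c\geq1}$. It gives $0<c_1<\dots<c_{k-1}$ such that $A_0\cup A_{c_1}\cup\dots\cup A_{c_{k-1}}$ is $(m+1)$-good. This set is $(m+1)$-admissible, which completes the induction.

The case $m=L$ gives $\ep k^L\leq R^L$, which is false for large $L$.
\end{proof}

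Propositions \ref{Xpos}--\ref{Yneg} solve the problem posed in \cite{KL}.

\begin{thm}\label{explicit}
For every $k\geq2$, the space $X$ is $k$-$\beta$ and has no equivalent $k$-NUC norm, and the space $Y$ is $k$-NUC and has no equivalent $(k-1)$-$\beta$ norm.
\end{thm}

Both spaces contain $\ell^2$, so some of their subspaces have all the properties in question. To remove such subspaces we need a renorming criterion. A reflexive space has property $(\mathrm A_k)$, respectively $(\mathrm B_k)$, if there is $\theta<1$ such that, whenever a vector $x$ and a weakly null sequence $(y_n)$ lie in the unit ball, one can find $n_1<\dots<n_k$ with
\[
\Big\|\sum_{j=1}^ky_{n_j}\Big\|\leq\theta k,\quad\text{respectively}\quad
\Big\|x+\sum_{j=1}^ky_{n_j}\Big\|\leq\theta(k+1).
\]
Property $(\mathrm A_k)$ is due to J.\ R.\ Partington \cite{P}. A weakly null sequence of vectors of norm greater than $1/2$ has a $1/2$-separated subsequence. Hence $k$-NUC implies $(\mathrm A_k)$, and $k$-$\beta$ implies $(\mathrm B_k)$.

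For the converse direction, let $V$ be a separable space that is isomorphic to an NUC space and has $(\mathrm A_k)$ (case A) or $(\mathrm B_k)$ (case B). By \cite{KOS}, $V$ satisfies lower $\ell^q$ tree estimates for some $1<q<\infty$. By \cite[Theorem 1.7]{OS2}, it therefore embeds isomorphically into a space $Z$ with a finite dimensional decomposition such that, for some constant $K$,
\begin{equation}\label{lower}
\Big(\sum_i\|E_iw\|^q\Big)^{1/q}\leq K\|w\|
\end{equation}
for all $w\in Z$ and all intervals $E_1<E_2<\cdots$ in $\N$. Here $Ew$ is the projection of $w$ onto the coordinates in $E$.

Renorm $Z$ by taking $B_V+\eta B_Z$ as the unit ball, where $B_V$ and $B_Z$ are the original unit balls and $\eta>0$ is small. The new ball meets $V$ in a set between $B_V$ and $(1+C\eta)B_V$, with $C$ independent of $\eta$. Moreover, for $t\geq1$ every vector in $tB_V+\eta B_Z$ has new norm at most $t$. Thus, if $\eta$ is small enough, there is $\theta<1$ for which the new norm has the following property. For every weakly null sequence $(y_n)$ in $V$, with $b=\lim_n\|y_n\|$,
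\begin{alignat}{2}
\lim_\n\|\bar y_\n\|&\leq\theta b&\qquad&\text{in case A},\label{A}\\
\lim_\n\|u+k\bar y_\n\|&\leq\theta(k+1)b\quad(u\in Z,\ \|u\|\leq b)&&\text{in case B}.\label{B}
\end{alignat}
We use this norm from now on, adjusting $K$ so that (\ref{lower}) still holds.

For $0<\la<1$, put $g(t)=t+\la t^2-\la$ and
\[ \vp_\la(w)=\sup\sum_{i=1}^mg(\|E_iw\|),\qquad w\in Z, \]
where the supremum is over all $m\geq0$ and all intervals $E_1<\dots<E_m$. This function is convex, even and nonnegative, and it vanishes at $0$. Since $g(t)\leq0$ for $0\leq t\leq\la/2$, it follows from (\ref{lower}) that $\vp_\la$ is bounded, and hence Lipschitz, on bounded sets. More precisely, there is $M\geq1$, independent of $\la$, such that $\vp_\la(w)\leq M\la^{-q}$ for $\|w\|\leq2$. For finitely supported $w<w'$ we have
\begin{equation}\label{super}
\vp_\la(w+w')\geq\vp_\la(w)+\vp_\la(w'),\qquad\vp_\la(w)\geq\|w\|-\la.
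\end{equation}

Given $x$, $(x_n)$ and $\n$, write $w_0=x$ and $w_j=x_{n_j}$ for $1\leq j\leq k$. Let $J=\{1,\dots,k\}$ in case A and $J=\{0,\dots,k\}$ in case B. Put
\[
\bar w=\frac1{|J|}\sum_{j\in J}w_j,\qquad D_\n=\frac1{|J|}\sum_{j\in J}\vp_\la(w_j)-\vp_\la(\bar w).
\]

\begin{lem}\label{defect}
There is a constant $C_0$, depending only on $k$, $K$ and $\theta$, with the following property. Let $x$ and $x_n=z+y_n$ lie in the unit ball of $V$, where $(y_n)$ is weakly null, and let $b=\lim_n\|y_n\|$. If $\lim_\n D_\n<\la^3/(4k+4)$, then $b\leq C_0\la$.
\end{lem}

\begin{proof}
Write $\vp=\vp_\la$. By a small perturbation in $Z$, we may assume that $x$ and $z$ are finitely supported and that $(y_n)$ is escaping. The perturbation of $y_n$ can be taken to tend to $0$, so (\ref{A}), respectively (\ref{B}), is retained. The statements below hold for almost all $\n$. The symbol $O(\la)$ denotes a quantity whose absolute value is at most $\la$ times a constant depending on $k$ and $K$. It absorbs the terms which are $o(1)$.

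Choose $E_1<\dots<E_m$ at which $\vp(\bar w)$ is attained, with all terms positive. Let $s_i=\|E_i\bar w\|$ and $t_{ij}=\|E_iw_j\|$, and let $t_i$ be the mean of $t_{ij}$ over $j\in J$. Then $t_i\geq s_i>\la/2$, and
\begin{multline*}
D_\n=\frac1{|J|}\sum_j\Big(\vp(w_j)-\sum_ig(t_{ij})\Big)\\
+\frac\la{|J|}\sum_{i,j}(t_{ij}-t_i)^2+\sum_i\big(g(t_i)-g(s_i)\big).
\end{multline*}
Every summand is nonnegative. Hence, for all $i$ and all $j\in J$,
\begin{equation}\label{three}
\vp(w_j)<\sum_lg(t_{lj})+\la,\qquad|t_{ij}-t_i|<\la/2,\qquad t_i-s_i<\la.
\end{equation}
In particular $t_{ij}>0$, so every $E_i$ meets the support of every $w_j$, $j\in J$. By (\ref{super}),
\begin{equation}\label{below}
\vp(w_k)\geq\vp(z)+b-O(\la).
\end{equation}
If $m=0$, then (\ref{three}) and (\ref{below}) give $b=O(\la)$. So let $m\geq1$ and $E=E_m$.

For $1\leq j\leq k$, write $y_{n_j}=h_j+Ey_{n_j}+r_j$, where $h_j$ and $r_j$ are the parts before and after $E$. If $r_j\neq0$, adjoin the interval spanned by its support to $E_1,\dots,E_m$. Then (\ref{three}) gives $g(\|r_j\|)<\la$, so $\|r_j\|<2\la$. Since $E$ meets $\supp w_1$, we have $h_j=0$ for $j\geq2$. Consequently $t_{ik}=\|E_iz\|$ for $i<m$. As $\sum_{i\leq m}g(\|E_iz\|)\leq\vp(z)$, it follows from (\ref{three}) that
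\[ \vp(w_k)\leq\vp(z)+t_{mk}-\|Ez\|+O(\la). \]
The triangle inequality gives $t_{mk}\leq\|Ez\|+b+O(\la)$. Comparing with (\ref{below}) and using (\ref{three}), we conclude that
\begin{gather}
\vp(w_k)=\vp(z)+b+O(\la),\label{phik}\\
s_m=\|Ez\|+b+O(\la),\qquad t_{mj}=\|Ez\|+b+O(\la)\quad(j\in J).\label{equal}
\end{gather}

Consider case A. If $h_1\neq0$, then $Ez=0$, and (\ref{super}) and (\ref{equal}) give
\[ \vp(w_1)\geq\vp(z)+\|h_1\|+b-O(\la). \]
Since $\vp(w_1)=\vp(w_k)+o(1)$, equation (\ref{phik}) shows that $\|h_1\|=O(\la)$. Thus, whether or not $h_1=0$, the vector $E\bar w$ is within $O(\la)$ of $Ez+\bar y_\n$. By (\ref{A}), $s_m\leq\|Ez\|+\theta b+O(\la)$. Now (\ref{equal}) gives $(1-\theta)b=O(\la)$.

In case B, the interval $E$ meets $\supp x$, so $h_1=0$. Choose a norm one functional $f$ with $f(E\bar w)=s_m$. The numbers $f(Ew_j)\leq t_{mj}$, $j\in J$, have mean $s_m$. By (\ref{equal}), each of them equals $\|Ez\|+b+O(\la)$. Hence $f(y_{n_j})\geq b-O(\la)$ for $1\leq j\leq k$. Also, $f(Ex)\geq\|Ex\|-O(\la)$ and $\|Ex\|\geq b-O(\la)$. So the vector $u=\min\{1,b/\|Ex\|\}\,Ex$ satisfies $\|u\|\leq b$ and $f(u)\geq b-O(\la)$. Because $x$ is finitely supported, $u$ is the same for almost all $\n$. Then (\ref{B}) gives
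\[ (k+1)b-O(\la)\leq\theta(k+1)b, \]
and again $(1-\theta)b=O(\la)$.
\end{proof}

\begin{thm}\label{char}
Let $k\geq2$. A separable Banach space has an equivalent $k$-NUC norm, respectively $k$-$\beta$ norm, if and only if it has an equivalent NUC norm and an equivalent norm with property $(\mathrm A_k)$, respectively $(\mathrm B_k)$. In that case the norm can be chosen so that $\delta=c\ep^s$ works for some constants $c,s>0$.
\end{thm}

\begin{proof}
Necessity was noted above. For sufficiency, keep the preceding notation and define a convex function on $V$ by
\[ \Psi(w)=\|w\|+\frac1M\sum_\la\la^{q+1}\vp_\la(w), \]
where $\la$ runs through $2^{-1},2^{-2},\dots$. Then $\Psi(w)\leq3$ for $\|w\|\leq2$. So $\{\Psi\leq1\}$ is the unit ball of a norm $\tn{\cdot}$ with $\|\cdot\|\leq\tn{\cdot}\leq\frac32\|\cdot\|$.

Let $x$ and $(x_n)$ lie in this ball, with $(x_n)$ $\ep$-separated for $\tn{\cdot}$. Passing to a subsequence, write $x_n=z+y_n$ with $(y_n)$ weakly null. Then $b\geq\ep/3$. Take the largest $\la=2^{-l}$, $l\geq1$, with $C_0\la<\ep/3$. By Lemma \ref{defect} and the convexity of the other terms of $\Psi$, there is an increasing $\n$ such that
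\[ \Psi(\bar w)\leq1-\zeta,\qquad\text{where }\zeta=\frac{\la^{q+4}}{5(k+1)M}. \]
Therefore
\[ \Psi\big((1+\zeta/3)\bar w\big)\leq(1-\zeta/3)\Psi(\bar w)+(\zeta/3)\Psi(2\bar w)\leq1. \]
Hence $\tn{\bar w}\leq(1+\zeta/3)^{-1}$, which proves the theorem with $s=q+4$.
\end{proof}

\noindent{\bf Remark.} By Theorems \ref{explicit} and \ref{char}, the space $X$ has $(\mathrm A_{k+1})$ but has no equivalent norm with $(\mathrm A_k)$. So Partington's properties are also distinct under renorming.\\

We now carry the obstructions into every subspace. From here on, $V$ is either $X$ or $Y$, and its basis is written $(e_j)_{j=1}^\infty$ according to the enumeration of $\Gamma$. Since $V$ has $(\mathrm A_{k+1})$, there are $1<r<\infty$ and $C\geq1$ such that
\begin{equation}\label{BS}
\lim_{i_1}\cdots\lim_{i_n}\|v_{i_1}+\dots+v_{i_n}\|_V\leq Cn^{1/r}\qquad(n\in\N)
\end{equation}
for every weakly null sequence with $\|v_i\|_V\leq2$. This follows by repeated averaging; see \cite[Theorems 3.6 and 3.10]{G}.

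Fix $1<p<r$. Put $\rho=k^{1/p-1}$ and $\ep_0=(1-\rho)/4$. Choose $m_0\geq\max\{36,k/\ep_0\}$ and let $m_j=2^jm_0$. Starting with $N_0=1$, choose successively $p_j\in(p,r]$ and integers $N_j>N_{j-1}$ so that
\begin{equation}\label{param}
N_{j-1}^{1/p-1/p_j}\leq2,\qquad N_j^{1/p_j}\leq N_j^{1/p}/m_j\qquad(j\geq1).
\end{equation}
Note that $p_j\to p$. Let $W$ be the completion of $c_{00}(\N)$ under a norm satisfying
\[ \|w\|=\max\{\|w\|_\infty,\|Tw\|_V\},\qquad Tw=\sum_{j=1}^\infty\frac{\nu_j(w)}{m_j}\,e_j, \]
where
\[ \nu_j(w)=\max\Big\{\Big(\sum_{t=1}^{N_j}\|E_tw\|^p\Big)^{1/p}:E_1<\dots<E_{N_j}\text{ intervals}\Big\}. \]
We obtain this norm by iterating the formula, starting from $\|\cdot\|_\infty$. The iterates increase and are bounded by the $\ell^1$-norm, and their limit satisfies the equation because $\sum_j1/m_j<\infty$. The unit vectors form a normalized $1$-unconditional basis of $W$. The map $T$ is positively homogeneous, and $T(w+w')\leq Tw+Tw'$ coordinatewise.

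\begin{prop}\label{Wpos}
The space $W$ has an equivalent $k$-$\beta$ norm if $V=X$, and an equivalent $k$-NUC norm if $V=Y$.
\end{prop}

\begin{proof}
Choose $j$ so that $N=N_j$ satisfies $N^{1/p}/m_j\geq2$. A sum of $N$ successive vectors of norm greater than $t$ has norm greater than $2t$. So if a unit vector is a sum of successive vectors, fewer than $N^s$ of them have norm greater than $2^{-s}$, for each $s\in\N$. It follows that $W$ satisfies (\ref{lower}) for any $q$ with $2^q>N$.

Next we prove the inequality in $(\mathrm B_k)$ if $V=X$, and that in $(\mathrm A_k)$ if $V=Y$, for finitely supported vectors $x<y_1<y_2<\cdots$ in the unit ball. The sums in question have sup norm at most $1$, so only their images under $T$ need to be estimated. We may assume that $v_n=Ty_n$ converges weakly to some $v$ in the unit ball of $V$.

If $\lim_n\|v_n-v\|_V>\ep_0$, then $(v_n)$ has an $\ep_0$-separated subsequence. The required inequality follows from the subadditivity of $T$ and from Proposition \ref{Xpos} or \ref{Ypos}, applied to $Tx$ and this subsequence.

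Suppose that $\lim_n\|v_n-v\|_V\leq\ep_0$. In a family of successive intervals, at most $k-1$ meet the supports of two or more of $y_{n_1},\dots,y_{n_k}$. Hence
\[
\nu_j(\bar y_\n)\leq\frac1k\Big(\sum_{i=1}^k\nu_j(y_{n_i})^p\Big)^{1/p}+k,
\]
and so $\lim_\n(T\bar y_\n)(j)\leq\rho v(j)+k/m_j$. Let $Q_l$ be the projection of $V$ onto the coordinates beyond $l$. Using the last estimate for $j\leq l$ and subadditivity for $j>l$, we get
\[ \lim_\n\|T\bar y_\n\|_V\leq\rho+k/m_0+\|Q_lv\|_V+\ep_0. \]
Letting $l\to\infty$ gives $\lim_\n\|T\bar y_\n\|_V\leq\rho+2\ep_0<1$. This implies the required inequality for either choice of $V$.

By repeated averaging, every bounded block sequence in $W$ has convex combinations of arbitrarily small norm. So the basis is shrinking. It is boundedly complete by (\ref{lower}), and therefore $W$ is reflexive. Approximating weakly null sequences by block sequences, we see that $W$ has $(\mathrm B_k)$, respectively $(\mathrm A_k)$. Finally, $\sup(\sum_i\|E_iw\|^q)^{1/q}$, taken over successive intervals, is an equivalent norm which satisfies a lower $\ell^q$ estimate with constant $1$. It is thus UKK, and hence NUC. Theorem \ref{char} completes the proof.
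\end{proof}

\begin{prop}\label{Wneg}
Every block subspace of $W$ contains a bounded block sequence $(w_j)$ such that $\|\sum_ja_jw_j\|\geq\|\sum_ja_je_j\|_V$ for all $(a_j)\in c_{00}(\N)$.
\end{prop}

\begin{proof}
For a normalized block sequence $(z_i)$, let $\mu(0)=0$ and
\begin{gather*}
\mu(n)=\lim_{i_1}\cdots\lim_{i_n}\|z_{i_1}+\dots+z_{i_n}\|,\\
\Lambda_j(n)=\max\Big\{\Big(\sum_{t=1}^{N_j}\mu(d_t)^p\Big)^{1/p}:d_t\in\N_0,\ \sum_td_t\leq n\Big\}.
\end{gather*}
Below, $\lim$ denotes this iterated limit and $S_n=z_{i_1}+\dots+z_{i_n}$. The restriction of $S_n$ to an interval consists of some number $d$ of whole terms, whose sum has norm $\mu(d)+o(1)$, and at most two fragments of terms, one at each end. We shall also use H\"older's inequality in the form
\begin{equation}\label{holder}
\Big(\sum_{t=1}^Nd_t^{\,p/p'}\Big)^{1/p}\leq N^{1/p-1/p'}n^{1/p'}\qquad\Big(p'\geq p,\ \sum_td_t\leq n\Big).
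\end{equation}

\noindent\underline{Claim}. For each $j$, every block subspace contains a finitely supported unit vector $w$ with $\nu_j(w)\leq4$.\\

Take any normalized block sequence $(z_i)$ in the subspace, and let $p'=p_{j+1}$. Since $\mu(N_l)\geq N_l^{1/p}/m_l\geq N_l^{1/p_l}$ and $p_l\to p$, the ratio $\mu(n)/n^{1/p'}$ is unbounded. So there exists $n$ such that $\mu(n)\geq2N_j^{1/p}$ and $\mu(d)\leq(d/n)^{1/p'}\mu(n)$ for all $d\leq n$. By (\ref{holder}) and (\ref{param}), $\Lambda_j(n)\leq2\mu(n)$. Each fragment has norm at most $1$, so
\[ \lim\nu_j(S_n)\leq\Lambda_j(n)+2N_j^{1/p}\leq3\mu(n). \]
Normalizing a suitable $S_n$ proves the claim.\\

The norms $\nu_l$ increase with $l$. By the claim, the given subspace contains a normalized block sequence $(z_i)$ with $\nu_l(z_i)\leq4$ for all $i\geq l$. We may assume that $(Tz_i)$ converges weakly to some $v\in V$. From now on, $\mu$ and $\Lambda_l$ refer to this sequence.

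Cut $S_n$ by $N_l$ successive intervals. The left fragments come from at most $\min\{n,N_l\}$ of the terms, and the $p$th powers of the norms of those coming from one term add up to at most $4^p$. The same is true of the right fragments. Since $\mu(1)=1$, we obtain
\[ \lim\nu_l(S_n)\leq\Lambda_l(n)+8\min\{n,N_l\}^{1/p}\leq9\Lambda_l(n). \]
With $Q_l$ as in the previous proof, subadditivity and (\ref{BS}), applied to $(Tz_i-v)$, give
\[ \lim\|Q_lTS_n\|_V\leq n\|Q_lv\|_V+Cn^{1/r}. \]
Estimate the first $l$ coordinates of $TS_n$ separately and let $l\to\infty$. As $\|S_n\|_\infty\leq1\leq C$, we find that
\begin{equation}\label{rec}
\mu(n)\leq Cn^{1/r}+\sum_{l=1}^\infty\frac9{m_l}\Lambda_l(n),\qquad\text{where }\sum_{l=1}^\infty\frac9{m_l}\leq\frac14.
\end{equation}

We apply (\ref{rec}) twice. First let $H=\max_{1\leq d\leq n}\mu(d)/d^{1/p}$. Then $\Lambda_l(d)\leq Hd^{1/p}$ for $d\leq n$, so $H\leq C+H/4$. Consequently $\Lambda_l(d)\leq2Cd^{1/p}$ for all $l$ and $d$.

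Next fix $j$, and let
\[ \psi(d)=d^{1/p_j}+d^{1/p}/m_j,\qquad H'=\max_{1\leq d\leq N_j}\mu(d)/\psi(d). \]
For $l<j$ and $d\leq N_j$, Minkowski's inequality, (\ref{holder}) and (\ref{param}) give $\Lambda_l(d)\leq2H'\psi(d)$. For $l\geq j$ we use the first bound and the identity $\sum_{l\geq j}9/m_l=18/m_j$. Then (\ref{rec}) yields
\[
\mu(d)\leq Cd^{1/p_j}+\frac{H'}2\psi(d)+\frac{36C}{m_j}d^{1/p}\leq\Big(36C+\frac{H'}2\Big)\psi(d)
\]
for $d\leq N_j$. Thus $H'\leq72C$, and (\ref{param}) gives $\mu(N_j)\leq144CN_j^{1/p}/m_j$.

We can therefore choose successive vectors $w_j$ of the form $m_jN_j^{-1/p}S_{N_j}$ with $\|w_j\|\leq145C$. Each satisfies $\nu_j(w_j)\geq m_j$. By unconditionality, the $j$th coordinate of $T(\sum_ia_iw_i)$ is at least $|a_j|$, and the proposition follows.
\end{proof}

\begin{thm}\label{hered}
Let $k\geq2$.
\begin{enumerate}
\item There is a $k$-$\beta$ Banach space with an unconditional basis, no infinite dimensional closed subspace of which is isomorphic to a $k$-NUC space.
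\item There is a $k$-NUC Banach space with an unconditional basis, no infinite dimensional closed subspace of which is isomorphic to a $(k-1)$-$\beta$ space.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), take the space $W$ built from $V=X$, with the norm provided by Proposition \ref{Wpos}. Every infinite dimensional closed subspace of $W$ contains an isomorphic copy of a block subspace. So if (1) failed for $W$, some block subspace would have an equivalent $k$-NUC norm $\|\cdot\|'$. Choose $(w_j)$ in this subspace by Proposition \ref{Wneg}. For a suitable $c>0$, the formula $\tn{\sum_ja_je_j}=c\|\sum_ja_jw_j\|'$ defines a $k$-NUC norm dominating $X$, contrary to Proposition \ref{Xneg}. For (2), take $V=Y$ and use Proposition \ref{Yneg}.
\end{proof}

The proof of Theorem \ref{char} uses a finite dimensional decomposition, and so leaves the following question open.\\

\noindent{\bf Problem.} Does Theorem \ref{char} hold for nonseparable Banach spaces?

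\end{document}
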